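\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip0.2cm}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Stability in $L^1$ without monotonicity]{Stability of the stochastic heat equation in $L^1([0,1])$ for all times, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Printems proved that the stochastic heat equation on $[0,1]$, with space-time white noise and Lipschitz coefficients $b$ and $\sigma$, is stable in $L^1$ uniformly in time when $b$ is non-increasing. We treat arbitrary Lipschitz coefficients. Unless a solution escapes to infinity or its noise dies out, in time average, it is stable on the whole time axis: a perturbation of the initial condition produces an error which is linear in its $L^1$-norm and decays exponentially. The proof rests on a description of all the ergodic invariant distributions. Apart from deterministic steady states, there is at most one for each component of $\{\sigma\neq0\}$. We deduce necessary and sufficient conditions for uniqueness of the invariant distribution and for asymptotic confluence. We also prove that weak solutions are unique without restriction, and that in dimension $d\geq2$ they are all deterministic, contrary to a prediction of the same authors.
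\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The equation}
Let $W$ be a white noise on $[0,\infty)\times[0,1]$, relative to a filtration $(\cF_t)_{t\geq0}$ satisfying the usual conditions. We are interested in the Neumann problem
\begin{equation}\label{she}
\left\{
\begin{array}{l}
\partial_t u=\partial_{xx}u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in[0,1],\\
u(0,\cdot)=u_0,\qquad \partial_xu(t,0)=\partial_xu(t,1)=0 .
\end{array}\right.
\end{equation}
The only standing assumption is that
\begin{equation}\tag{$\cH$}
b,\sigma:\rr\to\rr \hbox{ are Lipschitz-continuous, with constant } L .
\end{equation}

Fournier and Printems \cite{fp} solved (\ref{she}) for every $u_0\in L^1([0,1])$ and proved that the solution is stable with respect to $u_0$. On the unbounded time interval, their estimates and their results on large time behavior all require $b$ to be non-increasing. This paper has three aims:

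$\bullet$ to obtain stability in $L^1$ on $[0,\infty)$ with no monotonicity, ellipticity or Lyapunov condition;

$\bullet$ to describe all the invariant distributions under $(\cH)$ alone;

$\bullet$ to settle two points left open in \cite{fp}: uniqueness among all weak solutions, and existence in higher dimension.

\subsection{Weak solutions}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q([0,1])$. We put $\cC=C([0,1])$ and, for an interval $J$, we let $\cC_J$ be the set of those $f\in\cC$ whose values all lie in $J$. Real numbers are identified with constant functions. The following notion is that of \cite{fp}.

\begin{defi}\label{dweak}
A predictable field $u$ is a weak solution to (\ref{she}) with initial condition $u_0\in L^1$ if $\sup_{[0,T]}\|u(t)\|_1+\int_0^T\|\sigma(u(t))\|_2^2dt<\infty$ a.s.\ for every $T$, and if for every $t\geq 0$ and $\varphi\in C^2([0,1])$ with $\varphi'(0)=\varphi'(1)=0$, a.s.,
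$$
\int_0^1(u(t)-u_0)\varphi\,dx=\int_0^t\!\!\int_0^1[u\varphi''+b(u)\varphi]\,dxds+\int_0^t\!\!\int_0^1\sigma(u)\varphi\,W(ds,dx).
$$
\end{defi}

In \cite[Theorem 2]{fp} such a solution is built as the limit of the mild solutions issued from bounded approximations of $u_0$, and it is shown to be unique among such limits. This restriction is not needed.

\begin{pro}\label{uniq}
Assume $(\cH)$. For each $u_0\in L^1$ there is exactly one weak solution, up to modification as an $L^1$-valued process. It has a version which is continuous on $(0,\infty)\times[0,1]$.
\end{pro}

The proof is short. For mild solutions with finite moments, rough initial conditions were treated by Chen-Dalang \cite{cd}; the point here is that no moment is assumed. From now on $u$ and $v$ denote the solutions issued from $u_0$ and $v_0$, driven by the same noise.

\subsection{Stability in $L^1([0,1])$}
Let us recall the estimates of \cite[Theorem 2]{fp}. For $\gamma\in(0,1)$ and $T<\infty$,
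\begin{equation}\label{fp1}
\E\Big[\sup_{[0,T]}\|u(t)-v(t)\|_1^\gamma\Big]\leq C_{b,\gamma,T}\|u_0-v_0\|_1^\gamma .
\end{equation}
If $b$ is non-increasing, then
\begin{equation}\label{fp2}
\E[\cD_\gamma(u,v)]\leq C_\gamma\|u_0-v_0\|_1^\gamma,
\end{equation}
where
\begin{align*}
\cD_\gamma(u,v)=\sup_{t\geq0}\|u(t)-v(t)\|_1^\gamma&+\Big(\int_0^\infty\|b(u(t))-b(v(t))\|_1dt\Big)^\gamma\\
&+\Big(\int_0^\infty\|\sigma(u(t))-\sigma(v(t))\|_2^2dt\Big)^{\gamma/2}.
\end{align*}
For a general drift, stability has to come from the noise. We thus introduce the event
$$
A=\Big\{\limsup_{T\to\infty}\frac1T\int_0^T\|\sigma(u(t))\|_1\,e^{-\|u(t)\|_1}\,dt>0\Big\}.
$$
It occurs if and only if, for some $R$, the set of times at which $\|u(t)\|_1\leq R$ and $\|\sigma(u(t))\|_1\geq1/R$ has positive upper density.

\begin{defi}
A probability $Q$ on $L^1$ is an invariant distribution if $u(t)$ has law $Q$ for all $t$ whenever $u_0$ has law $Q$ and is independent of $W$. A {\bf trap} is a connected component $I$ of the open set $\{\sigma\neq0\}\subset\rr$ such that $Q(\cC_I)=1$ for some invariant distribution $Q$. We say that $u$ {\bf ends in} $I$ if $u(t)\in\cC_I$ for all large $t$.
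\end{defi}

Here is our main result.

\begin{theo}\label{main}
Assume $(\cH)$. To each trap $I$ one can attach a number $\lambda_I>0$, depending only on $b,\sigma,I$, so that the following holds for every $u_0\in L^1$.

(i) Up to a null set, $A$ is the event that $u$ ends in some trap.

(ii) Put $\lambda=\lambda_I$ on the event that $u$ ends in $I$. Then
$$
\lim_{M\to\infty}\ \limsup_{\|v_0-u_0\|_1\to0}\ P\Big[A\cap\Big\{\sup_{t\geq0}e^{\lambda t}\|u(t)-v(t)\|_1>M\|u_0-v_0\|_1\Big\}\Big]=0 .
$$

(iii) For every $v_0\in L^1$, a.s.\ on the event that $u$ and $v$ end in the same trap $I$,
$$
\sup_{t\geq1}e^{\lambda_It}\|u(t)-v(t)\|_\infty<\infty .
$$

(iv) Let $I$ be a trap with $\int_I(b')^+<\infty$, let $J\subset I$ be a compact interval and $\gamma\in(0,1)$. There is $C=C(b,\sigma,J,\gamma)$ such that, if $u_0$ and $v_0$ take their values in $J$,
$$
\E[\cD_\gamma(u,v)]\leq C\|u_0-v_0\|_1^\gamma .
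$$
\end{theo}

Point (ii) is the counterpart of (\ref{fp2}) for arbitrary coefficients. The error is still linear in $\|u_0-v_0\|_1$, in the sense of tightness, and an exponential factor is gained. Point (iv) recovers the moment bound itself. Its assumption holds when $I$ is bounded, or when $b$ is non-increasing near $\pm\infty$. Examples 3 and 4 below show that neither the event $A$ in (ii) nor the assumption on $b'$ in (iv) can be dropped. Unlike the constant in (\ref{fp2}), our constants depend on the coefficients and are not explicit.

\subsection{Large time behavior}
We call {\it silent steady state} a function $f\in C^2([0,1])$ with $f''+b(f)=0$, $f'(0)=f'(1)=0$ and $\sigma(f)\equiv0$. Since $\int_0^1b(f)dx=0$ for such an $f$, there is one if and only if $b$ and $\sigma$ have a common zero. In what follows, a condition on an endpoint of an interval is void when this endpoint is infinite.

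\begin{theo}\label{class}
Assume $(\cH)$. For each trap $I=(\alpha,\beta)$ we have $b(\alpha)\geq0\geq b(\beta)$, and $\cC_I$ carries exactly one invariant distribution $Q_I$. The ergodic invariant distributions of (\ref{she}) are the $Q_I$ and the Dirac masses at the silent steady states.
\end{theo}

In two situations everything can be read from the coefficients.

\begin{cor}\label{diss}
Assume $(\cH)$, that $\limsup_{|z|\to\infty}b(z)/z<0$, and that $b$ and $\sigma$ have no common zero.

(i) The traps are the components $(\alpha,\beta)$ of $\{\sigma\neq0\}$ with $b(\alpha)>0>b(\beta)$, and there are finitely many. We have $P[A]=1$ for every $u_0\in L^1$. In particular, Theorem \ref{main}-(ii) holds with $A$ removed and with a deterministic $\lambda>0$.

(ii) The following are equivalent: (a) the invariant distribution is unique; (b) for all $u_0,v_0\in L^1$, a.s., $\|u(t)-v(t)\|_\infty\to0$ exponentially fast; (c) there are no zeros $r<z$ of $\sigma$ with $b(r)<0<b(z)$.
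\end{cor}

\begin{cor}\label{mono}
Assume $(\cH)$ and that $b$ is non-increasing. Let $Z=\{b=\sigma=0\}$.

(i) There is at most one invariant distribution if and only if $Z$ has at most one point. If $Z\neq\emptyset$, the invariant distributions are the laws of the random constants with values in $Z$.

(ii) If there is exactly one invariant distribution, then $\|u(t)-v(t)\|_1\to0$ a.s., for all $u_0,v_0\in L^1$. The convergence is exponentially fast if $Z=\emptyset$.
\end{cor}

We now place these statements among earlier results, some of which concern other boundary conditions or drifts of polynomial growth.

\vip

$\bullet$ For $b$ non-increasing, Fournier-Printems \cite[Theorems 4 and 5]{fp} obtain uniqueness of the invariant distribution when $(\sigma,b)$ is injective. They obtain confluence, without a rate, under a quantitative form of injectivity. Corollary \ref{mono} gives the exact condition for uniqueness and, when an invariant distribution exists, for confluence. Earlier results are due to Mueller \cite{m93} and Peszat-Zabczyk \cite{pz} for non-degenerate $\sigma$, and to Cerrai \cite{c} for strictly monotone $\sigma$. Shang-Zhai-Zhang \cite{szz1,szz2} recently used comparison arguments to get exponential contraction and mixing for dissipative drifts.

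\vip

$\bullet$ Flandoli-Gess-Scheutzow \cite{fgs} prove that the trajectories of an order-preserving, strongly mixing random dynamical system merge in probability, when the invariant measure is concentrated on order intervals. No rate is obtained.

\vip

$\bullet$ Butkovsky-Scheutzow \cite{bs} obtain exponential rates for order-preserving processes which have a geometric Lyapunov function and satisfy a moment bound and a swap condition. They apply this to additive noise; see also Gess-Tsatsoulis \cite{gt}. This is the work closest to Theorem \ref{main}. We assume no moment of $Q_I$ and no rate of mixing, and $\sigma$ may vanish on any closed set.

\vip

$\bullet$ Khoshnevisan-Kim-Mueller-Shiu \cite{kkms} find all the invariant distributions on nonnegative functions, for drifts of Fisher-KPP or Allen-Cahn type and $|\sigma(z)|$ comparable to $|z|$, when the noise is small enough or large enough. Scarpa-Zanella \cite{sz} prove uniqueness for a noise which degenerates at two barriers where the drift is singular. Theorem \ref{class} holds for all noise intensities and also covers solutions which cross the zeros of $\sigma$.

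\vip

{\it Example 1.} Let $\sigma$ be any Lipschitz function without zeros, and let $\limsup_{|z|\to\infty} b(z)/z<0$. Then any two solutions merge exponentially fast. The function $\sigma$ may tend to $0$, or grow linearly with any slope.

\vip

{\it Example 2.} The same conclusion holds for the bistable drift $b(z)=2\tanh z-z$ and $\sigma(z)=(4-z^2)^+$. The only trap is $(-2,2)$.

\vip

{\it Example 3.} Take $v_0=u_0+\e$. If $\sigma\equiv1$ and $b(z)=z$, then $v-u=\e e^t$. If $\sigma=0$ and $b(z)=z$ near the origin, the solution $u\equiv0$ is unstable. If $\sigma\equiv1$ and $b\equiv0$, then $u$ returns to bounded sets forever but $v-u\equiv\e$. Thus the positive density in the definition of $A$ cannot be replaced by recurrence.

\vip

{\it Example 4.} Let $\sigma(z)=z$, $b(z)=1+z/4$, $u_0=1$ and $v_0=2$. By the It\^o formula, the drift of $\log(1+\|u(t)\|_1)$ is at most $2\cdot\indiq_{\{\|u(t)\|_1\leq R\}}-1/8$ for some $R$. Hence $(0,\infty)$ is a trap, see (\ref{crit}) below. But $\E\|v(t)-u(t)\|_1=e^{t/4}$, and the second moment grows at most exponentially. By the H\"older inequality, $\E\|v(t)-u(t)\|_1^\gamma\to\infty$ for $\gamma$ close to $1$.

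\vip

One question is not answered here. Outside the setting of Corollary \ref{diss}, for instance when an endpoint of $I$ is a zero of $b$, we give no general test on the coefficients deciding whether $I$ is a trap.

\subsection{Higher dimension}
Let $D\subset\rr^d$ be a bounded smooth domain, with $d\geq2$. Definition \ref{dweak} makes sense on $D$, with $\Delta\varphi$ in place of $\varphi''$ and Neumann test functions. On the basis of an a priori estimate, it is suggested in \cite[Section 5]{fp} that weak solutions exist when $\sigma(0)=b(0)=0$. This is not the case.

\begin{theo}\label{dim}
Assume $(\cH)$, let $d\geq2$ and $u_0\in L^1(D)$. Let $y$ solve $\partial_ty=\Delta y+b(y)$, $y(0)=u_0$, with Neumann conditions. A weak solution issued from $u_0$ exists if and only if $\sigma(y)=0$ a.e., and it then equals $y$.
\end{theo}

For example, if $\sigma(z)=z$ and $b=0$, there is a weak solution only for $u_0=0$.

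\subsection{Plan of the paper}
Section \ref{basic} contains estimates on bounded time intervals and the proof of Proposition \ref{uniq}. In Section \ref{inv} we show that an ergodic distribution which feels the noise lives in one component of $\{\sigma\neq0\}$. Stability inside a trap is the subject of Section \ref{trap}. Theorems \ref{main} and \ref{class} and their corollaries are derived in Section \ref{large}, and Theorem \ref{dim} in Section \ref{multi}. Three auxiliary lemmas are proved in the appendix.

\section{On the difference between two solutions}\label{basic}

The Neumann heat kernel $G_t(x,y)$ is symmetric, has mass one, and satisfies $0\leq G_t\leq C_Tt^{-1/2}$ for $t\leq T$. We use the following classical facts, see Walsh \cite{w}. For $f\in\cC$, the mild solution $u^f$ issued from $f$ is continuous. The moments of $\sup_{[0,T]}\|u^f(t)\|_\infty$ are bounded when $f$ stays in a bounded set. These solutions form a Feller, strong Markov process on $\cC$, whose semigroup we call $P_t$. Existence and uniqueness, also up to a stopping time, extend to predictable random coefficients which are uniformly Lipschitz.

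We also use the comparison theorem of Donati-Martin and Pardoux \cite[Theorem 2.1]{dp}, whose proof applies equally to Neumann conditions. It states that if two equations have the same $\sigma$ and the same noise, Lipschitz drifts $b_1\leq b_2$ and initial conditions $f_1\leq f_2$, then their solutions are a.s.\ ordered at all times. In particular
\begin{equation}\label{sand}
|u^f-u^g|\leq u^{f\vee g}-u^{f\wedge g},\qquad\hbox{while}\qquad\|f\vee g-f\wedge g\|_1=\|f-g\|_1 .
\end{equation}
Using the test function $\varphi=1$, we deduce that if $b'\leq c$ a.e., for some $c\in\rr$, then
\begin{equation}\label{mean}
\E\|u^f(t)-u^g(t)\|_1\leq e^{ct}\|f-g\|_1 .
\end{equation}

We fix $p=64$ and write $|X|_p=\E[|X|^p]^{1/p}$. For predictable fields $B,\Sigma$, let
$$
Y(t,x)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,[B(s,y)\,dyds+\Sigma(s,y)\,W(ds,dy)].
$$
The Burkholder inequality and the Kolmogorov criterion give the usual bound
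\begin{equation}\label{kolm}
\big|\,\|Y\|_{C^{1/5}([0,T]\times[0,1])}\big|_p\leq C_T\sup_{s\leq T,\,y}\big(|B(s,y)|_p+|\Sigma(s,y)|_p\big).
\end{equation}

\begin{lem}\label{lin}
Suppose that $w=X+Y$ on $[0,T]\times[0,1]$, with $Y$ as above, $|B|+|\Sigma|\leq L'|w|$ and $\sup_{t,x}|w(t,x)|_p<\infty$. The constants below depend only on $L'$, $T$ and $\delta$.

(i) We have $\big|\,\|Y\|_{C^{1/5}([0,T]\times[0,1])}\big|_p\leq C\sup_{t,x}|X(t,x)|_p$.

(ii) If $X(t)=G_tw_0$ with $w_0$ deterministic, then for $t,\delta\in(0,T]$,
$$
\int_0^1|w(t,x)|_p^2\,dx\leq Ct^{-1/2}\|w_0\|_1^2,\qquad
\big|\,\|w\|_{C^{1/5}([\delta,T]\times[0,1])}\big|_p\leq C\|w_0\|_1 .
$$
\end{lem}

\begin{proof}
Put $N(t,x)=|w(t,x)|_p^2$. By the Burkholder, Minkowski and Cauchy-Schwarz inequalities,
\begin{equation}\label{gron}
N(t,x)\leq C|X(t,x)|_p^2+C\int_0^t\!\!\int_0^1G^2_{t-s}(x,y)N(s,y)\,dyds .
\end{equation}
The Gronwall lemma for the kernel $(t-s)^{-1/2}$ gives $\sup N\leq C\sup|X|_p^2$, and (i) follows from (\ref{kolm}).

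For (ii), integrate (\ref{gron}) in $x$ and use $\|G_tw_0\|_2^2\leq Ct^{-1/2}\|w_0\|_1^2$. The same Gronwall lemma yields the first bound. Next let $n(t)=t\sup_xN(t,x)$. We split the time integral in (\ref{gron}) at $t/2$, and on $[0,t/2]$ we use $G_{t-s}^2\leq C/t$ and the first bound. This gives
$$
n(t)\leq C\|w_0\|_1^2+C\int_{t/2}^t(t-s)^{-1/2}n(s)\,ds,
$$
so that $n\leq C\|w_0\|_1^2$. It remains to restart the equation at time $\delta/2$, and to use (\ref{kolm}) and the smoothness of $G_t$ for $t\geq\delta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Existence is proved in \cite{fp}. By Lemma \ref{lin}-(ii), the approximating mild solutions used there form a Cauchy sequence in $L^p(\Omega;C([\delta,T]\times[0,1]))$ for all $0<\delta<T$. Hence their limit has a continuous version, which after any time $\delta>0$ is the mild solution issued from $u(\delta)$. Moreover Lemma \ref{lin}-(ii) remains true for $w=u-v$ when $u_0,v_0\in L^1$.

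Let now $u,\tilde u$ be any two weak solutions issued from $u_0$. Put $w=u-\tilde u$, $B=b(u)-b(\tilde u)$ and $\Sigma=\sigma(u)-\sigma(\tilde u)$. Let $\tau$ be the first time at which $\int_0^t(\|B\|_1^2+\|\Sigma\|_2^2)ds$ reaches $M$. Then
$$
a(t)=\E\big[\indiq_{\{t\leq\tau\}}(\|B(t)\|_1^2+\|\Sigma(t)\|_2^2)\big]
$$
is integrable. We test the equation against $e_0=1$ and $e_k=\sqrt2\cos(k\pi x)$, and solve the resulting linear equations:
$$
\int_0^1w(t)e_k\,dx=\int_0^t\!\!\int_0^1e^{-\pi^2k^2(t-s)}e_k\,[B\,dxds+\Sigma\,W(ds,dx)].
$$
As $|e_k|\leq\sqrt2$, the Parseval identity gives, for $t\leq T$,
$$
\E\big[\indiq_{\{t\leq\tau\}}\|w(t)\|_2^2\big]\leq C\sum_{k\geq0}\int_0^te^{-2\pi^2k^2(t-s)}a(s)\,ds\leq C\int_0^t\frac{a(s)}{\sqrt{t-s}}\,ds .
$$
By $(\cH)$, $a(t)$ is at most $2L^2$ times the left-hand side. Iterating once, we get $a(t)\leq C\int_0^ta(s)ds$, whence $a=0$. So $w(t)=0$ a.s.\ on $\{t\leq\tau\}$, and $\tau\to\infty$ as $M\to\infty$.
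\end{proof}

We say that a subset of $\cC$ is {\it absorbing} if a solution issued from any of its points a.s.\ never leaves it. The second half of the next proof follows an idea of Mueller \cite{m91}.

\begin{lem}\label{abs}
Assume $(\cH)$ and let $\sigma(a)=0$. If $b(a)\geq0$, then $\cC_{[a,\infty)}$ and $\cC_{(a,\infty)}$ are absorbing. If $b(a)\leq0$, then so are $\cC_{(-\infty,a]}$ and $\cC_{(-\infty,a)}$.
\end{lem}

\begin{proof}
We treat the case $b(a)\geq 0$. By comparison we may replace $b$ by $b-b(a)$. The constant $a$ is then a solution, which proves the first claim.

Apply Lemma \ref{lin}-(i) to $w=u^{a+m}-a$, with $X=m$. We find $t_0>0$ such that, for every $m>0$, we have $u^{a+m}>a+m/2$ on $[0,t_0]\times[0,1]$ with probability at least $1/2$. Let now $\min f=a+m$, and let $T_k$ be the first time at which $\min u^f(t)=a+2^{-k}m$. By the strong Markov property and comparison, $P[T_{k+1}-T_k\geq t_0\,|\,\cF_{T_k}]\geq1/2$ on $\{T_k<\infty\}$. Hence $T_k\to\infty$ a.s.
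\end{proof}

\section{On the ergodic invariant distributions}\label{inv}

By Proposition \ref{uniq}, invariant distributions are carried by $\cC$. Each of them is a mixture of ergodic ones. If $Q$ is ergodic, absorbing Borel sets have measure $0$ or $1$. Moreover, for a bounded Borel function $F$ and $Q$-a.e.\ $f$, the time averages of $F(u^f(t))$ tend a.s.\ to $Q(F)$. See \cite{dz} for background.

\begin{pro}\label{struct}
Assume $(\cH)$ and let $Q$ be an ergodic invariant distribution. Then either $Q$ is the Dirac mass at a silent steady state, or there is a component $I=(\alpha,\beta)$ of $\{\sigma\neq0\}$ such that $b(\alpha)\geq0\geq b(\beta)$, $Q(\cC_I)=1$, and every $c\in I$ satisfies
\begin{equation}\label{cross}
Q(\max f<c)>0\qquad\hbox{and}\qquad Q(\min f>c)>0 .
\end{equation}
\end{pro}

\begin{proof}
Let $S\subset\cC$ be the support of $Q$.

\vip

{\it Step 1.} For $N\in\rr$, let $\Phi^N_t$ be the flow of the deterministic Neumann problem
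$$
\partial_ty=\partial_{xx}y+b(y)+N|\sigma(y)| .
$$
We claim that $\Phi_t^N(S)\subset S$. Let $f\in S$ and let $O$ be an open neighborhood of $\Phi^N_tf$. Lemma \ref{supp}, with $h=N\sg(\sigma(y))$, gives $P_t(f,O)>0$. By the Feller property, $P_t(\cdot,O)>0$ in a neighborhood of $f$. Thus $Q(O)=\int P_t(g,O)Q(dg)>0$.

\vip

{\it Step 2.} Suppose that $\sigma(f)\equiv0$ for all $f\in S$. For $f\in S$, Step 1 shows that $y(t)=\Phi^0_tf$ solves (\ref{she}). So $Q$ is invariant under $\Phi^0$. For $t>0$, the energy
$$
\mathcal E(y(t))=\int_0^1\Big[\frac12(\partial_xy(t,x))^2-\int_0^{y(t,x)}b(z)dz\Big]dx
$$
has derivative $-\|\partial_ty\|_2^2$. Hence $\arctan\mathcal E(\Phi^0_tf)$ is non-increasing in $t$, while its $Q$-mean is constant. It follows that $Q$-a.e.\ $f$ is a steady state, and by ergodicity $Q$ is a Dirac mass.

\vip

{\it Step 3.} From now on we suppose that $\sigma(f_0)\not\equiv0$ for some $f_0\in S$. The function $w=\Phi^1_tf_0-\Phi^0_tf_0$ is nonnegative and satisfies $\partial_tw\geq\partial_{xx}w-Lw+|\sigma(\Phi^1_tf_0)|$, so that $w(1)>0$. We apply Lemma \ref{sep} to the initial conditions $\Phi^0_1f_0<\Phi^1_1f_0$. By Step 1, we obtain $f_-,f_+\in S$ and a number $a$ with $\max f_-<a<\min f_+$. In particular $c=a$ satisfies (\ref{cross}).

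No zero $c$ of $\sigma$ satisfies (\ref{cross}). Indeed, by Lemma \ref{abs} one of the sets $\cC_{[c,\infty)}$, $\cC_{(-\infty,c]}$ is absorbing, and its measure would lie in $(0,1)$. Hence $a$ belongs to a component $I=(\alpha,\beta)$ of $\{\sigma\neq0\}$.

\vip

{\it Step 4.} Let $c\geq a$ be such that, for some $N$, $b+N|\sigma|>0$ on $[a,c]$. The function $\Phi^N_tf_+$ lies above the solution of $\dot z=b(z)+N|\sigma(z)|$, $z(0)=a$, which exceeds $c$ after a finite time. By Step 1, $c$ satisfies (\ref{cross}).

This applies to every $c\in[a,\beta)$. If $\beta$ were finite with $b(\beta)>0$, it would apply to $c=\beta$, which contradicts Step 3. So if $\beta$ is finite, then $b(\beta)\leq0$. The set $\cC_{(-\infty,\beta]}$ is then absorbing and has positive measure, hence full measure. We argue in the same way to the left of $a$.

In particular $\alpha\leq f_0\leq\beta$, and $f_0$ is not identically equal to $\alpha$ or $\beta$. By the strong maximum principle, $\Phi^0_1f_0\in\cC_I$. The open set $\cC_I$ thus meets $S$. It is absorbing by Lemma \ref{abs}, so $Q(\cC_I)=1$.
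\end{proof}

\section{Stability inside a trap}\label{trap}

In this section we assume $(\cH)$ and fix a trap $I$. By ergodic decomposition there is an ergodic $Q$ with $Q(\cC_I)=1$. By Proposition \ref{struct} and Lemma \ref{abs}, the set $\cC_I$ is absorbing and (\ref{cross}) holds for all $c\in I$.

The next estimate replaces the monotonicity of $b$. That positive recurrence alone makes such an integral finite is in the spirit of Pitman \cite{pi}. The Lipschitz bound uses a coupling by change of measure, as in \cite{atw}, localized by an adapted cut-off in the manner of Thalmaier \cite{th}.

\begin{pro}\label{pois}
Let $\phi:\cC\to[0,\infty)$ be bounded, non-decreasing and Lipschitz for $\|\cdot\|_1$. Let $J\subset I$ be a compact interval. There is $C$ such that for all $g\leq f$ in $\cC_J$,
$$
\E\int_0^\infty\big[\phi(u^f(t))-\phi(u^g(t))\big]dt\leq C\|f-g\|_1 .
$$
\end{pro}

\begin{proof}
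We may assume that $\phi\leq1$. For $\delta\in(0,1)$, put $H=\int_0^\infty e^{-\delta t}P_t\phi\,dt$. This function is continuous and non-decreasing, and $0\leq\delta H\leq1$. For every a.s.\ finite stopping time $\tau$,
\begin{equation}\label{dyn}
H(f)=\E\Big[e^{-\delta\tau}H(u^f(\tau))+\int_0^\tau e^{-\delta s}\phi(u^f(s))\,ds\Big].
\end{equation}
By monotone convergence, it suffices to prove that $|H(f)-H(g)|\leq C\|f-g\|_1$ on $\cC_J$, with $C$ independent of $\delta$. Choose $\eta>0$ such that $J'=J+[-2\eta,2\eta]=[c,c']$ is contained in $I$. The constants below do not depend on $\delta,f,g$.

\vip

{\it Step 1.} We bound the oscillation of $H$ on $\cC_{J'}$. Let $\bar u$ be a stationary solution with law $Q$. By (\ref{cross}) and ergodicity, there is $t_0>0$ such that
$$
\pi_0=P[\bar u(0)\leq c,\ \bar u(t_0)\geq c']>0 .
$$
For a path $u$, let $\nu(u)=\inf\{n\geq1:\ u(nt_0)\leq c\}$. The Kac inequality, which holds for any stationary sequence, reads $\E[\indiq_{\{\bar u(0)\leq c\}}\nu(\bar u)]\leq1$. By the Markov property at time $t_0$ and comparison, its left-hand side is at least $\pi_0\E[\nu(u^{c'})]$. We apply (\ref{dyn}) to $f=c'$ and $\tau=t_0\nu(u^{c'})$, and get $H(c')\leq H(c)+t_0/\pi_0$. As $H$ is monotone, its oscillation on $\cC_{J'}$ is at most $t_0/\pi_0$.

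\vip

{\it Step 2.} We build the cut-off. Let $f\in\cC_J$, $u=u^f$ and $Y(t)=u(t)-G_tf$. By (\ref{kolm}), the variable $K=\|Y\|_{C^{1/5}([0,1]^2)}$ satisfies $|K|_p\leq C$. For $t\leq1$, put
$$
\Theta(t)=\int_0^t\frac{\|Y(t)-Y(r)\|_\infty^{16}}{(t-r)^3}\,dr\leq K^{16}.
$$
This process is continuous and adapted. The Garsia-Rodemich-Rumsey inequality provides a universal $C_0$ such that $\|Y(t)\|_\infty^{16}\leq C_0\int_0^t\Theta(s)ds$ for $t\leq1$. Define
$$
\chi(t)=1-t-C_0\eta^{-16}\int_0^t\Theta(s)\,ds,
$$
and let $\zeta\leq1$ be the first zero of $\chi$. On $[0,\zeta]$ we have $0\leq\chi\leq1$, $|\chi'|\leq C(1+K^{16})$ and $\|Y\|_\infty\leq\eta$. Since $G_tf\in\cC_J$, the values of $u$ stay in $J+[-\eta,\eta]$ up to time $\zeta$.

\vip

{\it Step 3.} We build the coupling. Let $g\in\cC_J$ with $\|f-g\|_\infty<\eta$. Let $z$ solve on $[0,1]$ the Neumann problem with $z(0)=f-g$ and
$$
\partial_tz=\partial_{xx}z+\indiq_{\{t<\zeta\}}\Big[\frac{b(u)-b(u-\chi z)}{\chi}+\frac{\sigma(u)-\sigma(u-\chi z)}{\chi}\,\dot W\Big].
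$$
The coefficients are predictable, $L$-Lipschitz in $z$, and vanish at $z=0$. Lemma \ref{lin} therefore gives
\begin{equation}\label{zb}
\E\Big[\sup_{t\leq1}\|z(t)\|_\infty^2\Big]\leq C\|f-g\|_\infty^2,\qquad\int_0^1\!\!\int_0^1|z(t,x)|_p^2\,dxdt\leq C\|f-g\|_1^2 .
\end{equation}
The field $\tilde v=u-\chi z$ satisfies $\tilde v(0)=g$ and $\tilde v(\zeta)=u(\zeta)$. Since $\chi$ is $C^1$ and does not depend on $x$, the product rule shows that on $[0,\zeta]$,
$$
\partial_t\tilde v=\partial_{xx}\tilde v+b(\tilde v)+\sigma(\tilde v)\dot W-\chi'z .
$$
Let $\rho$ be the first time at which $t=\zeta$, or $\|z(t)\|_\infty\geq\eta$, or $\int_0^t\|\chi'z\|_2^2ds\geq1$. By (\ref{zb}) and the Cauchy-Schwarz inequality (recall that $\E[K^{64}]\leq C$), we have $\E\int_0^\zeta\|\chi'z\|_2^2ds\leq C\|f-g\|_1^2$. Hence
\begin{equation}\label{fail}
P[\rho<\zeta]\leq C\|f-g\|_\infty^2 .
\end{equation}
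Up to time $\rho$, both $u$ and $\tilde v$ stay in $\cC_{J'}$, and $\inf_{J'}|\sigma|>0$. So $\theta=-\indiq_{\{t\leq\rho\}}\chi'z/\sigma(\tilde v)$ satisfies
$$
\int_0^1\|\theta\|_2^2\,ds\leq C,\qquad\E\int_0^1\|\theta\|_2^2\,ds\leq C\|f-g\|_1^2 .
$$
Let $R=\exp(-\iint\theta\,dW-\frac12\iint\theta^2)$. By the Girsanov theorem, $\dot W+\theta$ is a white noise under $R\cdot P$. Up to time $\rho$, $\tilde v$ is the solution to (\ref{she}) issued from $g$ and driven by this noise. The Pinsker inequality gives
\begin{equation}\label{pins}
\E|R-1|\leq\big(2\,\E[-\log R]\big)^{1/2}\leq C\|f-g\|_1 .
\end{equation}

{\it Step 4.} For $y=u$ or $y=\tilde v$, put
$$
\Xi(y)=e^{-\delta\rho}\big[H(y(\rho))-H(f)\big]+\int_0^\rho e^{-\delta s}\big[\phi(y(s))-\delta H(f)\big]ds .
$$
By Step 1, $|\Xi(y)|\leq C$. By (\ref{dyn}), $\E[\Xi(u)]=0$ and $\E[R\,\Xi(\tilde v)]=H(g)-H(f)$. Moreover
$$
|\Xi(u)-\Xi(\tilde v)|\leq C\indiq_{\{\rho<\zeta\}}+C\int_0^1\|z(s)\|_1ds .
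$$
Together with (\ref{zb}), (\ref{fail}) and (\ref{pins}), this gives
$$
|H(f)-H(g)|\leq C\|f-g\|_1+C\|f-g\|_\infty^2 .
$$
For arbitrary $f,g\in\cC_J$, we cut the segment from $g$ to $f$ into $n$ equal parts, with $n$ large, and add up. We get $|H(f)-H(g)|\leq C\|f-g\|_1+C\|f-g\|_\infty^2/n$, and we let $n\to\infty$.
\end{proof}

Because this bound is linear in $f-g$, it improves itself to an exponential one.

\begin{pro}\label{expo}
There is $\lambda_I>0$ such that for every compact interval $J\subset I$,
$$
\lim_{M\to\infty}\ \sup_{f,g\in\cC_J}P\Big[\sup_{t\geq1}e^{\lambda_It}\|u^f(t)-u^g(t)\|_\infty>M\|f-g\|_1\Big]=0 .
$$
\end{pro}

\begin{proof}
By (\ref{sand}) we may assume that $g\leq f$. Put $\phi(f)=\frac\pi2+\arctan\int_0^1f\,dx$ and
$$
m_t=\|u^f(t)-u^g(t)\|_1,\qquad y_t=\phi(u^f(t))-\phi(u^g(t))\geq0 .
$$

{\it Step 1.} Independently of $J$, fix compact intervals $J_0\subset J_1\subset\cdots$ with union $I$ and with $Q(\cC_{J_0})>3/4$. By (\ref{cross}) and the ergodic theorem, we can choose $f_\pm\in\cC_I$ with $f_-\leq\min J$ and $f_+\geq\max J$ such that a.s., for all $j$, the fraction of time spent by $u^{f_\pm}$ in $\cC_{J_j}$ tends to $Q(\cC_{J_j})$. Let
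$$
E^j_t=\{u^{f_-}(t)\in\cC_{J_j},\ u^{f_+}(t)\in\cC_{J_j}\},\qquad\ell_t=\int_0^t\indiq_{E^0_s}\,ds .
$$
These objects do not depend on $f,g$. A.s., the set of times at which $E^j_t$ occurs has lower density at least $2Q(\cC_{J_j})-1$. In particular $\ell_t\geq t/2$ for all large $t$.

On $E^j_t$, both $u^f(t)$ and $u^g(t)$ belong to $\cC_{J_j}$ by comparison, so that $m_t\leq C_jy_t$. By the Markov property and Proposition \ref{pois} for $J_0$, there is thus $\kappa>0$, not depending on $J$, such that
\begin{equation}\label{cond}
\E\Big[\int_s^\infty y_t\,dt\,\Big|\,\cF_s\Big]\leq\frac{y_s}{2\kappa}\qquad\hbox{on }E^0_s .
\end{equation}

{\it Step 2.} We argue as in the lemma of Khasminskii. By Proposition \ref{pois}, $\E\int_0^\infty y_tdt\leq Cm_0$, so $Z_N=\E\int_0^\infty e^{\kappa(\ell_t\wedge N)}y_tdt$ is finite. We have
$$
e^{\kappa(\ell_t\wedge N)}\leq1+\kappa\int_0^te^{\kappa(\ell_s\wedge N)}\indiq_{E^0_s}\,ds .
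$$
The Fubini theorem and (\ref{cond}) give $Z_N\leq Cm_0+Z_N/2$. Letting $N\to\infty$, we obtain
\begin{equation}\label{khas}
\E\int_0^\infty e^{\kappa\ell_t}y_t\,dt\leq Cm_0 .
\end{equation}

{\it Step 3.} It remains to control the excursions, during which $y_t$ does not dominate $m_t$. Choose $\e\in(0,1)$ with $L\e-\kappa(1-\e)/2\leq-\kappa/3$, and then $j$ with $2Q(\cC_{J_j})-1>1-\e/2$. Put $\Omega_s=E^j_s\cap\{\ell_s\geq s/2\}\in\cF_s$ and
$$
\Lambda_n=\Big\{\int_{(1-\e)n}^n\indiq_{\Omega_s}ds\geq1\Big\}\in\cF_n .
$$
By Step 1, a.s.\ $\Lambda_n$ occurs for all large $n$. By (\ref{mean}), $\E[m_n|\cF_s]\leq e^{L(n-s)}m_s$ for $s\leq n$. Using also (\ref{khas}), we get
$$
\E[m_n\indiq_{\Lambda_n}]\leq e^{L\e n}\int_{(1-\e)n}^n\E[m_s\indiq_{\Omega_s}]\,ds\leq Ce^{L\e n-\kappa(1-\e)n/2}m_0\leq Ce^{-\kappa n/3}m_0 .
$$
By Lemma \ref{lin}-(ii), $\E[\sup_{[n+1,n+2]}\|u^f-u^g\|_\infty|\cF_n]\leq Cm_n$. We set $\lambda_I=\kappa/4$, sum over $n\geq k$, and use Lemma \ref{lin}-(ii) on $[1,k+1]$. This gives
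$$
\E\Big[\indiq_{\bigcap_{n\geq k}\Lambda_n}\sup_{t\geq1}e^{\lambda_It}\|u^f(t)-u^g(t)\|_\infty\Big]\leq C_km_0 .
$$
The probability in the statement is thus at most $P[\bigcup_{n\geq k}\Lambda_n^c]+C_k/M$, uniformly in $f,g$. We let $M\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Large time behavior}\label{large}

\begin{proof}[Proof of Theorem \ref{class}]
By Proposition \ref{expo}, $\|u^f(t)-u^g(t)\|_\infty\to0$ a.s.\ for all $f,g\in\cC_I$. Hence two invariant distributions carried by $\cC_I$ coincide, and $Q_I$ is the ergodic distribution of Section \ref{trap}. Dirac masses at silent steady states are clearly invariant and ergodic. The remaining assertions are contained in Proposition \ref{struct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (i). Let $U$ be the union of the sets $\cC_I$ over the countably many traps. Each $\cC_I$ is open and absorbing. If $u$ visits it at a positive time, it does so at a rational time, and a.s.\ ends in $I$.

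Let $F_0(f)=\|\sigma(f)\|_1e^{-\|f\|_1}$. By Theorem \ref{class}, Lemma \ref{aver} applies to $F=F_0\indiq_{U^c}$. So a.s.\ on $A$, the solution visits $U$. Conversely, let $I$ be a trap and $f\in\cC_I$. Choose $g\in\cC_I$ such that the time averages of $F_0(u^g)$ tend a.s.\ to $Q_I(F_0)>0$. As $F_0$ is uniformly continuous and $u^f-u^g\to0$, the same holds for $u^f$. With the Markov property, this proves (i).

\vip

Point (iii) follows from Proposition \ref{expo} and the Markov property of the pair $(u,v)$ at integer times.

\vip

We turn to (ii). Fix $\e>0$. By (i), there are an integer $T\geq1$, finitely many traps $I_i$ and compact intervals $J_i\subset I_i$ such that the events
$$
A_i=\{u(T)\hbox{ takes its values in the interior of }J_i\}
$$
satisfy $P[A\setminus\bigcup_iA_i]\leq\e$. On $A_i$ we have $\lambda=\lambda_{I_i}$ a.s. As $v_0\to u_0$ in $L^1$, $\|u(T)-v(T)\|_\infty\to0$ in probability by Lemma \ref{lin}-(ii). Hence $P[A_i,\,v(T)\notin\cC_{J_i}]\to0$.

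By the Markov property and Proposition \ref{expo}, the probability that $u(T),v(T)\in\cC_{J_i}$ and
$$
\sup_{t\geq T+1}e^{\lambda_{I_i}(t-T)}\|u(t)-v(t)\|_1>\sqrt M\,\|u(T)-v(T)\|_1
$$
tends to $0$ as $M\to\infty$, uniformly in $v_0$. By (\ref{fp1}), so does the probability that
$$
e^{\lambda_{I_i}(T+1)}\sup_{[0,T+1]}\|u(t)-v(t)\|_1>\sqrt M\,\|u_0-v_0\|_1 .
$$
The double limit in (ii) is therefore at most $\e$.

\vip

We finally prove (iv). By approximation, (\ref{fp1}) and the Fatou lemma, we may assume that $u_0,v_0\in\cC_J$. The function $\psi(r)=\int_{I\cap(-\infty,r]}(b')^+$ is bounded, Lipschitz and non-decreasing. By (\ref{sand}) and Proposition \ref{pois} with $\phi(f)=\int_0^1\psi(f)dx$, the variable
$$
\xi=\|u_0-v_0\|_1+2\int_0^\infty\|\psi(u(t))-\psi(v(t))\|_1\,dt
$$
satisfies $\E[\xi]\leq C\|u_0-v_0\|_1$. By \cite[Proposition 6]{fp},
$$
\|u(t)-v(t)\|_1\leq\|u_0-v_0\|_1+N_t+\int_0^t\!\!\int_0^1\sg(u-v)(b(u)-b(v))\,dxds,
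$$
where $N$ is a continuous martingale issued from $0$, with bracket $\int_0^t\|\sigma(u)-\sigma(v)\|_2^2ds$. For $r,z\in I$ we have
$$
\sg(r-z)(b(r)-b(z))\leq-|b(r)-b(z)|+2|\psi(r)-\psi(z)| .
$$
Consequently
$$
\|u(t)-v(t)\|_1+\int_0^t\|b(u)-b(v)\|_1\,ds\leq\xi+N_t .
$$
In particular $N_t\geq-\xi$, so that $\E|N_t|=2\E[N_t^-]\leq2\E[\xi]$. The Doob inequality gives $P[\sup_t|N_t|>r]\leq2\E[\xi]/r$, whence $\E[\sup_t|N_t|^\gamma]\leq C_\gamma\E[\xi]^\gamma$. This bounds the first two terms of $\cD_\gamma(u,v)$. The Burkholder-Davis-Gundy inequality bounds the third.
\end{proof}

When $b$ and $\sigma$ have no common zero, all invariant distributions are carried by $U$. Lemma \ref{aver} then applies to $F(f)=e^{-\|f\|_1}\indiq_{U^c}(f)$. So in this case, up to a null set,
\begin{equation}\label{crit}
A=\Big\{\limsup_{T\to\infty}\frac1T\int_0^Te^{-\|u(t)\|_1}dt>0\Big\}.
\end{equation}
In the next two proofs we may assume that the initial conditions are continuous, by conditioning on $\cF_1$.

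\begin{proof}[Proof of Corollary \ref{diss}]
There are $C$ and $\e\in(0,L]$ such that $b_-\leq b\leq b_+$, where
$$
b_+(z)=C-\e z^++Lz^-,\qquad b_-(z)=-C+\e z^--Lz^+ .
$$
The corresponding solutions satisfy $u_-\leq u\leq u_+$. Since $b_\pm'\leq-\e$, (\ref{mean}) with $g=0$ and the Markov property give $\E\|u_\pm(t+1)\|_1\leq e^{-\e}\E\|u_\pm(t)\|_1+C$. Hence $\sup_t\E\|u(t)\|_1<\infty$. By the Fatou lemma, $\liminf_TT^{-1}\int_0^T\|u(t)\|_1dt<\infty$ a.s. The Jensen inequality and (\ref{crit}) then show that $P[A]=1$.

A trap satisfies $b(\alpha)>0>b(\beta)$ by Theorem \ref{class}. Conversely, if a component $I$ satisfies these inequalities, then $\cC_I$ is absorbing. A solution issued from it ends in a trap, which can only be $I$. Every bounded trap contains a zero of $b$, and these zeros form a compact set. Infinitely many traps would thus accumulate at a common zero of $b$ and $\sigma$. This proves (i).

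By Theorems \ref{main} and \ref{class}, each of (a) and (b) means that there is only one trap. Two traps $(\alpha,\beta)$ and $(\alpha',\beta')$ with $\beta\leq\alpha'$ violate (c), with $r=\beta$ and $z=\alpha'$. Conversely, if $r<z$ violate (c), then $u^r\leq r<z\leq u^z$ at all times by Lemma \ref{abs}. These two solutions end in different traps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
A steady state $f$ with mean $\bar f$ satisfies $\|f'\|_2^2=\int_0^1(f-\bar f)(b(f)-b(\bar f))dx\leq0$. So the silent steady states are the constants in $Z$.

If $a\in Z$, then (\ref{fp2}) with $v\equiv a$ gives $\int_0^\infty\|\sigma(u)\|_2^2dt<\infty$ a.s. Thus $P[A]=0$ for all $u_0$, and there is no trap. If $Z=\emptyset$, two traps would give $\beta\leq\alpha'$ with $b(\beta)<0<b(\alpha')$, which is impossible. Point (i) now follows from Theorem \ref{class}.

For (ii), suppose first that $Z=\emptyset$, so that there is exactly one trap $I$. By (\ref{fp2}), $u$ stays a.s.\ at bounded $L^1$-distance from a solution issued from $\cC_I$. Hence $P[A]=1$ by (\ref{crit}), and Theorem \ref{main}-(iii) applies.

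Suppose next that $Z=\{a\}$. It is enough to show that $\|u(t)-a\|_1\to0$, and by (\ref{sand}) we may assume that $u_0-a$ has a constant sign. Then $\|u(t)-a\|_1$ is a nonnegative supermartingale, so it has a finite limit a.s. Lemma \ref{aver} with $F(f)=\|f-a\|_1e^{-\|f\|_1}$ shows that this limit is $0$.
\end{proof}

\section{The multi-dimensional case}\label{multi}

\begin{proof}[Proof of Theorem \ref{dim}]
If $\sigma(y)=0$ a.e., then $y$ is a weak solution. Conversely, let $u$ be a weak solution. It suffices to prove that $\sigma(u)=0$ a.e., a.s. Indeed, testing against the Neumann eigenfunctions then gives the deterministic Duhamel formula in $L^1(D)$, and $u=y$ by the Gronwall lemma.

Let $\tau$ be the first time at which $\int_0^t\|\sigma(u(s))\|^2_{L^2(D)}ds$ reaches $M$, and put $g=\sigma(u)\indiq_{\{s\leq\tau\}}$. As $M$ is arbitrary, we only have to show that $g=0$. We denote by ${\rm av}_\e$ the average over the cylinder $(t-2\e^2,t)\times B(x,\e)$. We apply the Lebesgue differentiation theorem for parabolic cylinders to the paths of $u$ and to the $L^2(\Omega)$-valued function $g$. For a.e.\ $(t,x)$, as $\e\to0$,
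$$
{\rm av}_\e|u-u(t,x)|\to0\ \hbox{ a.s.},\qquad{\rm av}_\e\,\E|g-g(t,x)|^2\to0 .
$$
Fix such a point. Let $\psi(s,z)=\psi_1(s)\psi_2(z)$ be smooth, with compact support in $(-1,0)\times B(0,1)$ and with $\iint\psi^2=1$. Put
$$
\psi_\e(s,z)=\e^{-(d+2)/2}\,\psi\big((s-t)/\e^2,(z-x)/\e\big).
$$
For small $\e$, the weak formulation and an integration by parts in time give
$$
\iint\sigma(u)\psi_\e\,dW=-\iint u\,(\partial_s+\Delta)\psi_\e-\iint b(u)\psi_\e .
$$
Since $(\partial_s+\Delta)\psi_\e$ has integral zero, the right-hand side is bounded by
$$
C\e^{(d-2)/2}\,{\rm av}_\e|u-u(t,x)|+C\e^{(d+2)/2}\,{\rm av}_\e|b(u)| .
$$
This tends to $0$ a.s., because $d\geq2$.

On the other hand, $N_\e=\iint\psi_\e dW$ is a standard Gaussian variable. Let $g_\e$ be the average of $g$ over $(t-2\e^2,t-\e^2)\times B(x,\e)$. It is $\cF_{t-\e^2}$-measurable and tends to $g(t,x)$ in $L^2(\Omega)$. By the It\^o isometry,
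$$
\E\Big|\iint g\psi_\e\,dW-g_\e N_\e\Big|^2\leq C\,{\rm av}_\e\,\E|g-g_\e|^2\to0 .
$$
Hence $g(t,x)N_\e\to0$ in probability on $\{\tau\geq t\}$, while $g(t,x)=0$ on the complement. As $P[|N_\e|\leq r]\leq r$ for all $r>0$, this forces $g(t,x)=0$ a.s.
\end{proof}

\section{Appendix}

We assume $(\cH)$ throughout. The first lemma is one half of a support theorem. Such results are due to Bally-Millet-Sanz \cite{bms} for smooth $\sigma$ and to Athreya-Joseph-Mueller \cite{ajm} for non-degenerate $\sigma$. We need it for a Lipschitz $\sigma$ which may vanish.

\begin{lem}\label{supp}
Let $f\in\cC$ and let $h$ be a bounded measurable function on $\Pi=[0,T]\times[0,1]$. Let $y$ be the mild solution to the Neumann problem $\partial_ty=\partial_{xx}y+b(y)+\sigma(y)h$, $y(0)=f$. Then $P[\sup_\Pi|u^f-y|\leq\e]>0$ for all $\e>0$.
\end{lem}

\begin{proof}
{\it Step 1.} Put $\Gamma^{t,x}(r,z)=G_{t-r}(x,z)\indiq_{\{r<t\}}$. The map $(t,x)\mapsto\Gamma^{t,x}\in L^2(\Pi)$ is H\"older-continuous of order $1/4$, see \cite{w}. Let $S_n$ be uniformly bounded operators on $L^2(\Pi)$ which tend strongly to $0$. The Gaussian fields $W(S_n\Gamma^{t,x})$ tend to $0$ in $L^p(\Omega)$ at each point. By the Kolmogorov criterion, their $C^{1/5}$-norms are bounded in $L^p(\Omega)$. Therefore
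\begin{equation}\label{gauss}
\big|\sup_\Pi|W(S_n\Gamma^{t,x})|\,\big|_p\to0 .
\end{equation}

{\it Step 2.} We cancel the noise $\sigma(y)\dot W$ approximately by a drift. Let $s=\sigma(y)$ and $s_\delta=s\indiq_{\{|s|>\delta\}}$. As $\delta\to0$, $|s-s_\delta|/\delta\leq\indiq_{\{0<|s|\leq\delta\}}$ tends to $0$ pointwise. By (\ref{gauss}), $\sup_\Pi|W((s-s_\delta)\Gamma^{t,x})|$ is thus $o(\delta)$ in $L^p(\Omega)$.

Let $\varrho_n$ be a smooth probability density supported in $(0,1/n)\times(-1/n,1/n)$, and put
$$
k(t,x)=-\iint_\Pi\varrho_n(t-r,x-z)\,s_\delta(r,z)\,W(dr,dz).
$$
This field is continuous and adapted. As $s$ is uniformly continuous, $k$ vanishes on $\{|s|\leq\delta/2\}$ for $n$ large. By the stochastic Fubini theorem,
$$
W(s_\delta\Gamma^{t,x})+\iint_\Pi\Gamma^{t,x}k=W\big(s_\delta(\Gamma^{t,x}-T_n\Gamma^{t,x})\big),
$$
where $T_nF(r,z)=\iint_\Pi\varrho_n(t'-r,x'-z)F(t',x')\,dt'dx'$. The $T_n$ are contractions of $L^2(\Pi)$ which tend strongly to the identity. By (\ref{gauss}) again, we can choose $n=n(\delta)$ so large that
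$$
X(t,x)=W(s\Gamma^{t,x})+\iint_\Pi\Gamma^{t,x}k\qquad\hbox{satisfies}\qquad\big|\sup_\Pi|X|\,\big|_p=o(\delta).
$$

{\it Step 3.} Let $\tilde v$ be the solution issued from $f$ to
$$
\partial_t\tilde v=\partial_{xx}\tilde v+b(\tilde v)+\sigma(\tilde v)h+k+\sigma(\tilde v)\dot W .
$$
Lemma \ref{lin}-(i) applies to $w=\tilde v-y$, with the above $X$, with $\Sigma=\sigma(\tilde v)-\sigma(y)$ and with $B=b(\tilde v)-b(y)+\Sigma h$. So $\sup_\Pi|\tilde v-y|$ is $o(\delta)$ in $L^p(\Omega)$. We fix $\delta$ so small that $\eta=\delta/(4L)\leq\e$ and $P[\sup_\Pi|\tilde v-y|<\eta]>0$.

Let $\rho$ be the first time at which $t=T$, or $\|\tilde v(t)-y(t)\|_\infty\geq\eta$, or $\int_0^t\|k\|_2^2dr\geq M$. For $M$ large, $P[\rho=T]>0$. Up to time $\rho$, we have $|\sigma(\tilde v)|\geq\delta/4$ wherever $k\neq0$. Hence $\theta=(h+k/\sigma(\tilde v))\indiq_{\{t\leq\rho\}}$, with $0/0=0$, is bounded in $L^2(\Pi)$ by a constant. By the Girsanov theorem, $\dot W+\theta$ is a white noise under an equivalent probability. The solution to (\ref{she}) driven by this noise coincides with $\tilde v$ up to time $\rho$. On $\{\rho=T\}$, it stays within distance $\e$ of $y$.
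\end{proof}

The second lemma is deterministic. It is a dynamical form of the theorem of Casten-Holland \cite{ch} and Matano \cite{ma}, according to which non-constant steady states of the Neumann problem are unstable.

\begin{lem}\label{sep}
Let $y^0,y^1$ solve the Neumann problem $\partial_ty=\partial_{xx}y+b(y)$, with continuous initial conditions $y^0(0)<y^1(0)$. Then $\max y^0(t)<\min y^1(t)$ for some $t$.
\end{lem}

\begin{proof}
After a shift of time, we may assume that both initial conditions are $C^1$, with derivatives vanishing at $0$ and $1$, and that $y^1(0)-y^0(0)\geq\eta>0$. Put $K_0=\max_i\|\partial_xy^i(0)\|_\infty/\eta$ and $r=1-e^{-2L}/2$. Fix an integer $n$ with $K_0r^n\leq1/2$. We show that
$$
\min y^1(n)-\max y^0(n)\geq\eta e^{-Ln}/2 .
$$
This bound involves $b$ only through $L$, so by mollification we may assume that $b$ is smooth.

For $\theta\in[0,1]$, let $y^\theta$ be the solution issued from $(1-\theta)y^0(0)+\theta y^1(0)$. Both $\xi=\partial_\theta y^\theta$ and $q=\partial_xy^\theta$ solve $\partial_tw=\partial_{xx}w+Vw$, where $V=b'(y^\theta)$ is bounded by $L$. The function $\xi$ satisfies Neumann conditions, so that $\xi(t)\geq\eta e^{-Lt}$. The function $q$ satisfies Dirichlet conditions.

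Let $G^D$ be the Dirichlet heat kernel. The eigenfunction expansions show that $G_1^D\leq G_1/2$. Suppose that $|q(j)|\leq K\xi(j)$ for some integer $j$. The Feynman-Kac formula expresses $\xi(j+1)$ as an expectation over reflected Brownian paths. It expresses $q(j+1)$ with the same weight, restricted to the paths which avoid the boundary. Keeping only the paths which hit the boundary, we find
\begin{align*}
K\xi(j+1)-|q(j+1)|&\geq Ke^{-L}(G_1-G_1^D)\xi(j)\\
&\geq\tfrac12Ke^{-L}G_1\xi(j)\geq\tfrac12Ke^{-2L}\xi(j+1).
\end{align*}
Thus $|q(j+1)|\leq rK\xi(j+1)$, and by induction $|q(n)|\leq\xi(n)/2$. For any $x_0,x_1\in[0,1]$, it follows that
$$
\frac{d}{d\theta}\,y^\theta\big(n,(1-\theta)x_0+\theta x_1\big)\geq\xi-|q|\geq\eta e^{-Ln}/2 .
$$
We conclude by integrating over $\theta\in[0,1]$.
\end{proof}

The last lemma is a version of the Krylov-Bogoliubov argument which needs no tightness assumption.

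\begin{lem}\label{aver}
Let $F:\cC\to[0,\infty)$ be bounded and upper semicontinuous, with $F(f)\to0$ as $\|f\|_1\to\infty$. Suppose that $Q(F)=0$ for every invariant distribution $Q$, if there is any. Then for all $u_0\in L^1$, a.s., $T^{-1}\int_0^TF(u(t))dt\to0$.
\end{lem}

\begin{proof}
Let $f_n\in\cC$ and $T_n\to\infty$ be arbitrary. Put $\mu_n=T_n^{-1}\int_0^{T_n}P_t(f_n,\cdot)dt$ and $\cB_R=\{f\in\cC:\|f\|_1\leq R\}$.

\vip

{\it Step 1.} Fix $R$ and an integer $k$. By Lemma \ref{lin}-(ii) applied to $u^f-u^0$, there is a compact $K\subset\cC$ such that $P_j(f,K^c)\leq k^{-2}$ for all $f\in\cB_R$ and $j=1,\dots,k$.

For a given path, consider the set of those $t\in[k,T_n]$ such that the path is in $\cB_R$ at time $t$, but at none of the times $t-1,\dots,t-k$. Its translates by $0,-1,\dots,-(k-1)$ are disjoint, so its measure is at most $T_n/k$. For the other times we use the Markov property at $t-j$. We obtain $\mu_n(\cB_R\setminus K)\leq k/T_n+2/k$.

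The finite measures $e^{-\|f\|_1}\mu_n(df)$ are therefore tight. Along a subsequence they converge weakly to a limit, which we write $e^{-\|f\|_1}\mu(df)$.

\vip

{\it Step 2.} Along this subsequence, $\mu_n(\Phi)\to\mu(\Phi)$ for every bounded continuous $\Phi$ which vanishes outside some $\cB_R$. By truncation, $\mu(\Psi)\leq\liminf\mu_n(\Psi)$ for all continuous $\Psi\geq0$. In particular $\mu(\cC)\leq1$. By truncation and the portmanteau theorem, we also have $\limsup\mu_n(F)\leq\mu(F)$.

For $\Phi\geq0$ as above, the Feller property gives
$$
\mu(P_t\Phi)\leq\liminf\mu_n(P_t\Phi)=\lim\mu_n(\Phi)=\mu(\Phi).
$$
So $\mu P_t\leq\mu$. These two measures have the same finite mass, hence they are equal. Thus $\mu$ is zero or a multiple of an invariant distribution, and $\mu(F)=0$.

\vip

{\it Step 3.} Since $f_n$ and $T_n$ were arbitrary, $\sup_{f\in\cC}T^{-1}\int_0^TP_tF(f)dt\to0$ as $T\to\infty$. Given $\e>0$, fix $T$ for which this supremum is at most $\e$. The bounded variables $\xi_j=T^{-1}\int_{jT}^{(j+1)T}F(u(t))dt$ satisfy $\E[\xi_j|\cF_{jT}]\leq\e$ for $j\geq1$. The strong law of large numbers for martingale differences gives $\limsup_nn^{-1}\sum_{j<n}\xi_j\leq\e$ a.s. As $\e$ is arbitrary, the lemma follows.
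\end{proof}

\end{document}
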